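\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: {\em #2}.}

\title[Collapse in flux--saturated Keller--Segel models]{Chemotactic collapse and limiting mass in higher--dimensional flux--saturated Keller--Segel models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35B44, 35K65, 35D40, 92C17}
\keywords{Flux--saturated diffusion, Keller--Segel, Dirac mass, Blow--up profile, Critical mass}

\begin{document}

\begin{abstract}
We study radially nonincreasing solutions in $\R^d$, $d\ge2$, of the Keller--Segel system with flux--saturated diffusion $\dv(u\Phi(u^{m-1}\nabla u))$. We prove that a Dirac mass is present at the first blow--up time if and only if $m\ge 1-2/d$. In this range every blow--up is the collapse of an asymptotically uniform ball, at an explicit rate. In the same range, and only there, the system has a finite limiting mass above which every solution blows up, although for $m>1-2/d$ the unsaturated system has no blow--up at all. If moreover $m>0$, a compactly supported solution above the limiting mass becomes exactly one Dirac mass in finite time.
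\end{abstract}
\maketitle

\section{Introduction}

Chemotactic collapse is the concentration of a positive amount of cells at one point in finite time, caused by a signal that the cells release. Our purpose is to decide when it takes place, and what it looks like, if the random motion of the cells has bounded velocity and the dimension is $d\ge2$. The reference model is the Keller--Segel system with linear or porous--media diffusion,
\begin{equation}\label{KS}
\partial_t u=\dv(\nu u^m\nabla u-a\,u\nabla S),\qquad -\Delta S=u .
\end{equation}
Here $u$ is the cell density, $S$ is the chemoattractant, $\nu,a>0$ and $m\ge0$. The behavior of \eqref{KS} is organized by the exponent
\[
m_c=1-\frac2d .
\]
For $m>m_c$ solutions are global whatever their mass \cite{CC,Su}. For $m=m_c$ there is a critical mass \cite{BCL,BDP}. In the plane it equals $8\pi\nu/a$, which is also the mass concentrated by radial blow--up; see \cite{BC,HV}. For linear diffusion and $d\ge3$, radially decreasing solutions have a blow--up profile bounded by a multiple of $|x|^{-2}$ \cite{SW}, and Dirac masses appear when solutions are continued beyond blow--up \cite{Fl}.

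The diffusive velocity in \eqref{KS} is unbounded. Flux--saturated diffusion removes this defect. Its prototype is
\begin{equation}\label{proto}
\dv\left(\frac{\nu\,u^m\nabla u}{\sqrt{1+\frac{\nu^2}{c^2}|u^{m-1}\nabla u|^2}}\right),
\end{equation}
which for $m=0$ is the operator of the relativistic heat equation \cite{Ro}. Such operators transport jump discontinuities at the speed $c$. Their theory is developed in \cite{ACM,Survey}, and they were brought into chemotaxis in \cite{BBNS}.

Arias, Campos and Soler \cite{ACS} coupled this diffusion to the attraction in \eqref{KS} in one dimension. They found that a support of length $\ell_0$ bounded by two jumps has length $\ell_0+(2c-aM)t$ at time $t$, where $M$ is the mass. They conjectured that for $M>2c/a$ the solution concentrates into a Dirac mass when this length vanishes. In higher dimensions, the closest results that we know concern a variant in which the chemotactic flux is also saturated. There, radial solutions that become unbounded were found in \cite{BW}, see also \cite{CMY}, but the singularity was not described.

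We consider the system of \cite{ACS} in $\R^d$, $d\ge2$:
\begin{equation}\label{s}
\left\{\begin{array}{l}
\partial_t u=\dv\big(u\,\Phi(u^{m-1}\nabla u)-a\,u\nabla S\big),\\[2pt]
-\Delta S=u,
\end{array}\right.\qquad x\in\R^d,\ t>0 .
\end{equation}
Here $\nabla S$ is the Newtonian field of $u$, and $\Phi(y)=\phi(|y|)y/|y|$, where
\begin{equation}\tag{$H_1$}
\phi\in C^\infty(\R)\text{ is odd},\quad \phi'>0,\quad \phi\text{ is concave on }[0,\infty),\quad \phi(+\infty)=c<\infty .
\end{equation}
Writing $g=\phi^{-1}$ and $G(z)=\int_0^z g$, we also assume
\begin{equation}\tag{$H_2$}\label{H2}
G(c)<\infty .
\end{equation}
Both hypotheses hold for \eqref{proto}.

\begin{remark}
Put $\nu=\phi'(0)$. Concavity gives, for $y\ge0$ and $\theta\ge1$,
\begin{equation}\label{conc}
y\phi'(y)\le\phi(y)\le\min\{c,\nu y\},\qquad \phi(\theta y)\le\theta\phi(y).
\end{equation}
\end{remark}

We now describe the results. Throughout, the datum $0\le u_0\in L^1(\R^d)\cap L^\infty(\R^d)$ is radial and nonincreasing, with mass $M>0$. It may have jumps and compact support.

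\begin{enumerate}
\item {\em Well--posedness:} There is a unique bounded solution up to a maximal time $T$, and it can be continued for all times as a measure. This is proved in Section 2.

\item {\em Dirac mass at the first blow--up time:} Let $T<\infty$. The limit of $u(t)$ as $t\uparrow T$ has an atom if and only if $m\ge m_c$. In that case, if $M^*$ is the mass of the atom,
\[
a(T-t)\,u\big(t,(T-t)^{1/d}x\big)\longrightarrow \mathbf 1_{B}(x),
\]
where $B$ is the centered ball of volume $aM^*$. The mass $M^*$ is not quantized. For dense uniform balls and $m>m_c$, the whole mass collapses at once, at an explicit time. This is the higher--dimensional form of the scenario conjectured in \cite{ACS}. These results are in Section 3.

\item {\em Limiting mass:} There is a constant $M_c$, determined by an ordinary differential equation, which is finite if and only if $m\ge m_c$. Every solution with $M>M_c$ blows up. If also $m>0$ and $u_0$ has compact support, the solution equals $M\delta_0$ after a finite time. For $M<M_c$, all data of low enough density give global solutions, which converge to a compactly supported equilibrium if $m>m_c$. This is the content of Section 4.
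\end{enumerate}

Thus saturation reverses the role of $m_c$. The exponents $m>m_c$ that exclude blow--up in \eqref{KS} force every blow--up in \eqref{s} to concentrate mass. To see why, consider a core of mass $\eta$ and density $\rho$. Diffusion flattens it at a rate of order $\rho^{m+2/d}\eta^{-2/d}$, while attraction sharpens it at the rate $a\rho$. For $m\ge m_c$ a small dense core therefore stays flat. But its edge cannot move against the attraction faster than $c$, so the core collapses as a whole. Lemma \ref{core} makes this rigorous.

Some of the tools have earlier sources. Comparison of mass functions goes back to \cite{JL} and was used for \eqref{KS} in \cite{KY}. Viscosity solutions for a mass function were used in \cite{CGV} for a different equation. Uniform balls are exact collapsing solutions when there is no diffusion \cite{BLL}, and the flattening of maxima is familiar from the total variation flow \cite{BCN}.

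As a final remark, we state what is not proved. We do not treat nonradial data or the case $M=M_c$. We do not prove that the continuation beyond $T$ is unique, but our statements hold for every continuation. Our solutions are vanishing viscosity limits and obey the usual saturated jump condition; we do not use the entropy inequalities of \cite{ACM}.

\section{The problem for the mass function}

Let $\omega$ be the volume of the unit ball and $\gamma=1-1/d$. We label the ball $B_r$ by its volume $s=\omega r^d$. Its perimeter is $P(s)=d\omega^{1/d}s^\gamma$, and $\partial_r=P\partial_s$. Constants $C,C_0,c_1$ are positive and may depend on $d,m,a,\phi$.

Let $k(t,s)=\int_{B_r}u(t,x)\,dx$. Then $k_s=u$ and $S_r=-k/P$. Integrating \eqref{s} over $B_r$ gives
\begin{equation}\label{k}
k_t=F(s,k,k_s,k_{ss}),\qquad F(s,k,p,X)=p\Big[P(s)\,\phi\big(P(s)p^{m-1}X\big)+ak\Big].
\end{equation}
We set $F=0$ for $p\le0$. The function $F$ is continuous and nondecreasing in $X$. By \eqref{conc}, for $p\ge0$,
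\begin{equation}\label{Fs}
|F(s,k,p,X)-F(\tilde s,k,p,X)|\le 2cp\,|P(s)-P(\tilde s)| .
\end{equation}
Because of saturation, this bound does not depend on $X$.

\begin{definition}
{\rm A {\em solution} is a continuous viscosity solution $k:[0,\infty)\times(0,\infty)\to[0,M]$ of \eqref{k} which is nondecreasing and concave in $s$, satisfies $k(t,\infty)=M$, and equals at $t=0$ the mass function $k_0$ of $u_0$. We put $k(t,0)=0$ and associate with $k$ the measure
\[
\mu(t)=A(t)\delta_0+u(t,x)\,dx,\qquad A(t)=k(t,0^+),\quad u=k_s .
\]}
\end{definition}

\begin{lemma}\label{comp}
Let $k$ be a viscosity subsolution and $\tilde k$ a viscosity supersolution of \eqref{k}. Suppose that both are continuous on $[t_0,t_1]\times(0,\infty)$, nonnegative, nondecreasing in $s$, and extended by $0$ at $s=0$. Suppose also that $k$ is bounded, that $\sup k\le\tilde k(t,\infty)$ for all $t$, and that one of them is $L$--Lipschitz in $s\in[0,\infty)$. If $k\le\tilde k$ at $t=t_0$, then $k\le\tilde k$ everywhere.
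\end{lemma}

\begin{proof}
Take $t_0=0$ and $\Lambda>aL$. Assume that $e^{-\Lambda t}(k-\tilde k)\ge\delta>0$ somewhere, and put
\[
\Psi(t,s,\tilde s)=k(t,s)-\tilde k(t,\tilde s)-\frac{(s-\tilde s-\eps)^2}{2\eps}.
\]
Since $k$ is nondecreasing, the supremum of $e^{-\Lambda t}\Psi$ is at least $\delta$ and can be computed over $s\ge\tilde s+\eps$. There $\Psi$ is upper semicontinuous. Moreover $\Psi<\delta/2$ if $s-\tilde s$ is large or, by Dini's theorem, if $\tilde s$ is large. So the supremum is attained.

At a maximum point, varying the argument of the Lipschitz function shows that $p=(s-\tilde s-\eps)/\eps\in[0,L]$. Thus $s-\tilde s\le(L+1)\eps$, which forces $t>0$ for small $\eps$. If $\tilde s>0$, the parabolic theorem of sums \cite[Theorem 8.3]{CIL} gives $X\le Y$ with
\[
\Lambda\Psi\le F(s,k,p,X)-F(\tilde s,\tilde k,p,Y).
\]
If $\tilde s=0$, the subsolution property alone gives $\Lambda\Psi\le p\,(cP(s)+ak)$. We have $k-\tilde k=\Psi+\eps p^2/2$. Using \eqref{Fs} and the subadditivity of $P$, we find in both cases
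\[
(\Lambda-aL)\Psi\le 2cL\,P\big((L+1)\eps\big)+aL^3\eps/2 .
\]
Since $\Psi\ge\delta$, this is false for small $\eps$.
\end{proof}

\begin{theorem}\label{wp}
There exists a solution. There is $T\in(0,\infty]$ such that all solutions coincide up to time $T$. On compact subintervals of $[0,T)$ we have $A=0$, and $u$ is a bounded distributional solution of \eqref{s}. If $T<\infty$, then
\begin{equation}\label{low}
\|u(t)\|_\infty\ge\frac1{a(T-t)},\qquad 0\le t<T .
\end{equation}
\end{theorem}

\begin{proof}
Existence and the distributional formulation are proved in the Appendix. Let $N(t)=\sup_s k(t,s)/s$. This equals $\|u(t)\|_\infty$ if $A(t)=0$, and $\infty$ otherwise. The function $U(t)s$ solves \eqref{k} when $U'=aU^2$. So Lemma \ref{comp} gives
\[
N(t)\le \frac{N(t_0)}{1-aN(t_0)(t-t_0)}
\]
for $t\ge t_0$, as long as the denominator is positive. Let $T$ be the supremum of the times up to which $N$ is bounded. Then $T>0$ and \eqref{low} holds. Uniqueness up to $T$ follows from Lemma \ref{comp} and continuity.
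\end{proof}

By Lemma \ref{comp}, any bounded radial classical solution with the same datum and conserved mass coincides with this one.

\begin{remark}\label{local}
Comparison with a smooth barrier can be localized. Let $q$ be continuous on a compact region $\{t_0\le t\le t_1,\ \alpha(t)\le s\le\beta(t)\}$. Let it be a classical subsolution for $\alpha<s<\beta$, with $q_s$ bounded. If $q\le k$ on the parabolic boundary, then $q\le k$ inside. Indeed, at a positive maximum of $e^{-\Lambda t}(q-k)$ we would have $\Lambda\le aq_s$, which fails for large $\Lambda$. A finite jump of $q_{ss}$ across a line $s=\mathrm{const}$ is harmless, since we can test with the smaller one--sided value. The same comparison holds for supersolutions if $t_1<T$.
\end{remark}

The Appendix also shows that $k$ is locally Lipschitz for $s>0$ and satisfies \eqref{k} almost everywhere. Since $k_{ss}\le0$,
\begin{equation}\label{ae}
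(ak-cP)\,k_s\le k_t\le ak\,k_s\qquad\text{a.e.}
\end{equation}
The volume enclosed by a saturated front around a mass $\eta$ obeys
\begin{equation}\label{ell}
\ell'=cP(\ell)-a\eta .
\end{equation}
We denote by $\ell_\eta$ the positive equilibrium of \eqref{ell}.

\begin{lemma}\label{shell}
Let $\eta>0$ and $t\ge t_0$.
\begin{itemize}
\item[(i)] If $\ell$ solves \eqref{ell} and $k(t_0,\ell(t_0))\ge\eta$, then $k(t,\ell(t))\ge\eta$ while $\ell>0$.
\item[(ii)] If $k(t_0,s_0)\le\eta$, then $k(t,s_0-a\eta(t-t_0))\le\eta$ while the second argument is positive.
\item[(iii)] If $k(t_0,s_0)\ge\eta$ and $s_0<\ell_\eta$, then $A(t)\ge\eta$ for $t\ge t_0+s_0/(a\eta-cP(s_0))$. In particular, $A$ is nondecreasing.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ae}, $w=(\eta-k)_+$ satisfies $w_t+(cP-a\eta)w_s\le ak_sw$ a.e., and $k_s\le M/s$. Gronwall's lemma applies along almost every trajectory of \eqref{ell}, and then along all of them by continuity. This proves (i). For (ii) use $w=(k-\eta)_+$, which satisfies $w_t-a\eta w_s\le ak_sw$.

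In (iii), the trajectory starting from $s_0$ reaches $0$ within the stated time, and then $A\ge\eta$ by (i). From any time at which $A\ge\eta$, we can apply (i) again with any starting point $\sigma<\ell_\eta$. Iterating, we get $k(t,\sigma)\ge\eta$ for all later times.
\end{proof}

In particular, for every $m\ge0$ the datum $\rho\mathbf 1_{B_R}$ blows up if $a\rho R>cd$. So blow--up occurs with arbitrarily small mass.

\section{Blow--up and concentration at the first singular time}

If $T<\infty$, we write $M^*=A(T)$. The measure $\mu(T)$ is the weak limit of $u(t)$ as $t\uparrow T$, and $M^*$ is the mass of its atom.

\begin{theorem}\label{main1}
There are positive constants $\eta_*,\bar M,C$, depending only on $d,m,a,\phi$, such that the following holds.
\begin{itemize}
\item[(i)] Let $m\ge m_c$. If $T=\infty$, then $\|u(t)\|_\infty\le C+2\|u_0\|_\infty$ for all $t$. If $T<\infty$, then
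\[
M^*\ge\eta_0:=\min\Big\{\eta_*,\ \omega\Big(\frac{cd}a\Big)^d\|u_0\|_\infty^{1-d}\Big\}.
\]
Moreover, as $t\uparrow T$,
\[
a(T-t)\|u(t)\|_\infty\to1,\qquad a(T-t)\,u\big(t,(T-t)^{1/d}x\big)\to\mathbf 1_B(x),
\]
uniformly away from $\partial B$, where $B$ is the centered ball of volume $aM^*$.
\item[(ii)] If $m=m_c$ and $T<\infty$, then $M^*\le\bar M$.
\item[(iii)] If $m<m_c$ and $T<\infty$, then $M^*=0$.
\end{itemize}
\end{theorem}

\subsection{Rigidity of a dense core}

The next lemma bounds the maximum of the density by its mean over a core of fixed mass.

\begin{lemma}\label{core}
Let $m\ge m_c$. There is $C_0$ with the following property. Let $\eta>0$ and $t_1<T$, and let $\ell$ solve \eqref{ell} on $[0,t_1]$ with $0<\ell\le\ell_\eta$. Assume that
\begin{equation}\label{hyp}
\Big(\frac\eta{\ell(0)}\Big)^{m-m_c}\ge C_0\,\eta^{2/d},\qquad \|u_0\|_\infty\le\frac\eta{\ell(0)},\qquad k(t,\ell(t))\le\eta\ \text{ on }[0,t_1].
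\end{equation}
Then, on $[0,t_1]$, we have $k(t,s)<\eta$ for $s<\ell(t)$, and
\begin{equation}\label{flat}
\|u(t)\|_\infty\le\big(1+e(t)\big)\frac\eta{\ell(t)},\qquad\text{where}\quad e=\frac{cP(\ell)}{a\eta}\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Define $\zeta$ on $[0,1]$ by $\zeta(0)=\zeta(1)=0$ and
\[
\zeta''(z)=-\kappa\,z^{-\gamma}\,g\big(c\,\psi(z)\big),\qquad \psi(z)=1-\frac{1-z}{2d}.
\]
The right--hand side is integrable, by \eqref{H2} and because $\gamma<1$. Choose $\kappa>0$ so that $\int_0^1|\zeta''|=1$. Then $|\zeta'|\le1$ and $0\le\zeta\le2z(1-z)$. With $\theta=1/(12d)$, put
\[
q(t,s)=\eta Z,\qquad Z=z+\theta e(t)\zeta(z),\qquad z=s/\ell(t)\in[0,1].
\]
Note that $Z'=\partial_zZ\in[\frac12,\frac32]$. We claim that $q$ is a supersolution of \eqref{k}.

From $\ell'=-a\eta(1-e)$ and $e'=\gamma e\ell'/\ell$ we obtain
\[
q_t=\frac{a\eta^2}\ell(1-e)\big(zZ'-\gamma\theta e\zeta\big),\qquad
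F(s,q,q_s,q_{ss})=\frac{a\eta^2}\ell Z'\Big(Z-\frac ec\,z^\gamma\phi(y)\Big),
\]
where $y=P(s)q_s^{m-1}|q_{ss}|$. Hence $q_t\ge F$ is equivalent to
\begin{equation}\label{need}
\frac1c\,z^\gamma\phi(y)\ge z+\theta\zeta\Big(1+\frac{\gamma(1-e)}{Z'}\Big).
\end{equation}
The right--hand side is at most $z+3\theta\zeta\le z\big(1+\frac{1-z}{2d}\big)$. Since $z^{1/d}\le1-\frac{1-z}d$, this is at most $z^\gamma\psi(z)$. So \eqref{need} holds if $y\ge g(c\psi(z))$. Now
\begin{align*}
y&=\kappa\theta\,(Z')^{m-1}\,\frac{c\,P(\ell)^2\eta^{m-1}}{a\,\ell^{m+1}}\;g(c\psi(z))\\
&\ge c_1\Big(\frac\eta\ell\Big)^{m-m_c}\eta^{-2/d}\;g(c\psi(z)).
\end{align*}
As $\ell$ is nonincreasing and $m\ge m_c$, the claim follows with $C_0=1/c_1$.

By \eqref{hyp}, $k\le q$ at $t=0$ and at $s=\ell(t)$. Both functions vanish at $s=0$. Remark \ref{local} gives $k\le q$. Since $q$ is strictly increasing in $s$ and $\|u(t)\|_\infty=k_s(t,0^+)\le q_s(t,0^+)$, the lemma follows.
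\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Let
\[
V(t,\eta)=\inf\{s:\ k(t,s)\ge\eta\}\in[0,\infty]
\]
be the volume of the core of mass $\eta$.

\step{1}{Formation of the atom for $m\ge m_c$}
The quotient $\eta/\ell_\eta$ is a constant multiple of $\eta^{-1/(d-1)}$. It equals $\|u_0\|_\infty$ when $\eta=\omega(cd/a)^d\|u_0\|_\infty^{1-d}$. Choose $\eta_*$ so that $(\eta/\ell_\eta)^{m-m_c}\ge C_0\eta^{2/d}$ for all $\eta\le\eta_*$. Then the first two conditions in \eqref{hyp} hold whenever $\eta\le\eta_0$ and $\ell(0)\le\ell_\eta$.

Fix $\eta\le\eta_0$ and $t_1<T$. Solve \eqref{ell} {\em backwards} from
\[
\ell(t_1)=\min\{V(t_1,\eta),\ell_\eta\}>0 .
\]
Then $0<\ell\le\ell_\eta$ on $[0,t_1]$. Suppose that $k(t,\ell(t))>\eta$ for some $t\le t_1$. Lemma \ref{shell}(i), applied to a slightly smaller trajectory, would give $V(t_1,\eta)<\ell(t_1)$, which is false. So the third condition in \eqref{hyp} holds too. We conclude that
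\begin{equation}\label{key}
\|u(t)\|_\infty\le\Big(1+\frac{cP(v)}{a\eta}\Big)\frac\eta v\le\frac{2\eta}v,\qquad v=\min\{V(t,\eta),\ell_\eta\},
\end{equation}
for all $t<T$ and $\eta\le\eta_0$.

If $T=\infty$, Lemma \ref{shell}(iii) shows that $V(t,\eta_0)\ge\ell_{\eta_0}$ for all $t$. Hence $\|u(t)\|_\infty\le2\max\{\eta_*/\ell_{\eta_*},\|u_0\|_\infty\}$. If $T<\infty$, then \eqref{low} and \eqref{key} give $V(t,\eta_0)\to0$. Thus $k(T,s)\ge\eta_0$ for every $s>0$, that is, $M^*\ge\eta_0$.

\step{2}{The profile}
In this step $m\ge0$ is arbitrary, and we assume $T<\infty$ and $M^*>0$. Let $0<\eta<M^*$. Lemma \ref{shell}(ii) gives $V(t,\eta)\le a\eta(T-t)$, since otherwise $A(T)\le\eta$. For $t$ close to $T$ we can then apply Lemma \ref{shell}(iii) with $s_0=V(t,\eta)$. There is no atom before $T$, so
\begin{equation}\label{V}
(T-t)\big(a\eta-cP(V(t,\eta))\big)\le V(t,\eta)\le a\eta(T-t).
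\end{equation}
Introduce
\[
U(t)=\frac1{a(T-t)},\qquad \xi=U(t)s,\qquad K(t,\xi)=k(t,s).
\]
We have $\limsup_{t\uparrow T}K(t,\xi)\le k(T,\sigma)$ for every $\sigma>0$. Together with \eqref{V}, this gives
\begin{equation}\label{K}
K(t,\xi)\ge\xi\ \text{ on }[0,M^*],\qquad \lim_{t\uparrow T}K(t,\xi)=\min\{\xi,M^*\}.
\end{equation}
By concavity, $K_\xi=u/U$ tends to $1$ on $(0,M^*)$ and to $0$ on $(M^*,\infty)$.

If $m\ge m_c$, use \eqref{key} and \eqref{V} with $\eta=\eta_0/2$. With \eqref{low}, they give $\|u(t)\|_\infty/U(t)\to1$. Since $u$ is monotone, the convergence is uniform away from $\xi=M^*$. This proves (i).

\step{3}{The core is not exactly uniform}
We keep the assumptions of Step 2. In the new variables \eqref{k} reads
\begin{equation}\label{Keq}
K_t=UK_\xi\Big[U^{-\gamma}P(\xi)\,\phi\big(U^{m+1-\gamma}P(\xi)K_\xi^{m-1}K_{\xi\xi}\big)+a(K-\xi)\Big].
\end{equation}
We claim that there are times arbitrarily close to $T$ at which $K\not\equiv\xi$ on $[0,M^*]$. Suppose instead that $K=\xi$ on $[t_0,t_1]\times[0,M^*]$, where $t_0<t_1<T$. By concavity, $K\le\xi$ for all $\xi$ at these times.

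Put $\xi_1=M+1$ and $\beta=(\xi_1-M^*/2)/(t_1-t_0)$. On the triangle $t_0\le t\le t_1$, $\xi_1-\beta(t-t_0)\le\xi\le\xi_1$, consider
\[
q=\xi-\eps(Y-1),\qquad Y=e^{\lambda(\xi-\xi_1+\beta(t-t_0))}\ge1 .
\]
For fixed $\lambda$ and small $\eps$ we have $q_\xi\in[\frac12,1]$, and the argument of $\phi$ is negative and small. The right--hand side of \eqref{Keq} at $q$ is then at most $-c_1\eps\lambda^2Y$, where $c_1>0$ depends on the triangle but not on $\lambda$ or $\eps$. Since $q_t=-\eps\lambda\beta Y$, the function $q$ is a supersolution for $\lambda=\beta/c_1$.

On the slanted side $q=\xi\ge K$. On the side $\xi=\xi_1$ we have $q\ge M\ge K$ for small $\eps$. By Remark \ref{local}, $K(t_1,M^*)\le q(t_1,M^*)<M^*$. This contradiction proves the claim.

\step{4}{Instability of the uniform core}
Let $\eps_0=M^*/(2\pi)$ and
\[
q=\xi+\eps(t)\sin(\pi\xi/M^*),\qquad 0\le\xi\le M^*,\quad 0<\eps\le\eps_0 .
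\]
Then $q_\xi\in[\frac12,\frac32]$. By $\phi(y)\le\nu y$, the right--hand side of \eqref{Keq} at $q$ is at least
\[
U\eps\sin(\pi\xi/M^*)\Big[\frac a2-C\,(M^*)^{-2/d}\,U^{m-m_c}\Big].
\]
Assume that $m<m_c$, or that $m=m_c$ and $M^*>\bar M:=(4C/a)^{d/2}$. In both cases the bracket is at least $a/4$ on some interval $[t_0,T)$. There $q$ is a subsolution for
\[
\eps(t)=\eps_1\Big(\frac{T-t_0}{T-t}\Big)^{1/4},
\]
as long as $\eps(t)\le\eps_0$.

By Step 3 we may choose $t_0$ so that the nonnegative concave function $K(t_0,\xi)-\xi$ is not identically zero on $[0,M^*]$. Then $q\le K$ at $t_0$ for all small $\eps_1$. By \eqref{K}, $q\le K$ at both ends of the interval. At the time $t_1$ when $\eps=\eps_0$, we get
\[
K(t_1,M^*/2)\ge M^*/2+\eps_0 .
\]
But $t_1\uparrow T$ as $\eps_1\downarrow0$, which contradicts \eqref{K}. This proves (ii) and (iii). \qed

\subsection{Collapse of the whole support}

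\begin{corollary}\label{ball}
Let $m\ge m_c$ and $u_0=\rho\mathbf 1_{B_R}$, with $a\rho R>cd$ and $\rho^{m-m_c}\ge C_0M^{2/d}$. Then for $t<T$ the support of $u(t)$ is a ball whose radius obeys $r'=c-aM/(d\omega r^{d-1})$. Moreover
\[
T=\int_0^R\frac{d\omega\,r^{d-1}}{aM-cd\omega\,r^{d-1}}\,dr,\qquad \mu(T)=M\delta_0 .
\]
\end{corollary}

\begin{proof}
Take $\eta=M$ and $\ell(0)=\omega R^d<\ell_M$. All the conditions \eqref{hyp} hold, so $u$ stays bounded while $\ell>0$, and $k<M$ for $s<\ell(t)$. Lemma \ref{shell}(i) gives $k(t,\ell(t))=M$. The stated time is the time at which $\ell$ vanishes.
\end{proof}

\begin{remark}
Setting $d=1$ in this formula gives the time $2R/(aM-2c)$ proposed in \cite{ACS}. For $m>m_c$, the corollary shows that $M^*$ can be any positive number. Letting $a\rho R\downarrow cd$, it also shows that the lower bound $\eta_0$ is optimal when $\|u_0\|_\infty$ is large. For $m<m_c$, Theorem \ref{main1}(iii) says that a collapsing ball always blows up at its center before the front arrives.
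\end{remark}

\section{Equilibria and the limiting mass}

Write $h(u)=u^m/m$, or $h(u)=\log u$ if $m=0$. Let $E=ak/P$ be the attracting velocity. A smooth equilibrium satisfies $\phi(-h(u)_r)=E$, that is,
\begin{equation}\label{ode}
h(u)'=-g(E),\qquad E'=au-\frac{d-1}r\,E,\qquad u(0)=\rho,\quad E(0)=0 .
\end{equation}
By contraction in the integral form, \eqref{ode} has a unique solution $(u_\rho,E_\rho)$. It depends continuously on $\rho>0$ and exists as long as $u>0$ and $E<c$. Since $u$ decreases,
\begin{equation}\label{Eb}
aru(r)/d\le E(r)\le a\rho r/d .
\end{equation}

We call $\rho$ {\em regular} if $\sup E_\rho<c$. In that case $u_\rho$ tends to zero at a finite or infinite radius, and we extend it by zero. Its mass function $k_\rho$ is a stationary viscosity solution of \eqref{k}, because $F=0$ where the slope vanishes. Let $M(\rho)\in(0,\infty]$ be its mass.

\begin{lemma}\label{eq}
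There is $\rho^*\in(0,\infty)$ such that all $\rho<\rho^*$ are regular and $\sup E_\rho\to c$ as $\rho\uparrow\rho^*$. The map $\rho\mapsto u_\rho$ is continuous from $(0,\rho^*)$ to $L^\infty$. Moreover:
\begin{itemize}
\item[(i)] $M(\rho)\ge c_1\rho^{d(m-m_c)/2}$ for small $\rho$.
\item[(ii)] If $m\ge m_c$ and $m>0$, then $u_\rho$ has compact support, $M(\rho)$ is continuous, and $M(\rho)\le C\rho^{d(m-m_c)/2}$.
\item[(iii)] If $d=2$ and $m=0$, then $M(\rho)\le8\pi\nu/a$, and $M(\rho)\to8\pi\nu/a$ as $\rho\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $W=G(E)+au^{m+1}/(m+1)$ satisfies $W'=-(d-1)Eg(E)/r\le0$. So small $\rho$ are regular, and $\sup E_\rho\to0$ as $\rho\to0$. If $\rho$ is regular, there are radii at which $u_\rho$ is positive and as small as we wish, and $W<G(c)$. This persists for nearby $\rho$. Since $W$ and $u$ decrease, regularity is an open condition and $u_\rho$ is continuous in $L^\infty$.

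As long as $u\ge(1-\frac1{2d})\rho$, we have $E'\ge a\rho/(2d)$ by \eqref{Eb}. Hence
\[
h(\rho)-h(u)=\int g(E)\,dr\le \frac{2d\,G(c)}{a\rho}.
\]
For large $\rho$ the density therefore stays above that level, and $E$ reaches $c$. Let $\rho^*$ be the least nonregular value. Continuous dependence gives $\sup E_\rho\to c$ as $\rho\uparrow\rho^*$.

For small $\rho$ we have $g(E)\le CE\le C\rho r$. So $u\ge\rho/2$ for $r\le c_1\rho^{(m-1)/2}$, which gives (i).

For (ii), we use $g(E)\ge E/\nu$. Writing $k$ as a function of $r$, if $u(2r)>0$ then
\[
c_1k(r)\,r^{2-d}\le u(r)^m\le\rho^{m-m_c}\Big(\frac{k(r)}{\omega r^d}\Big)^{m_c}.
\]
As $dm_c=d-2$, this gives $k(r)^{2/d}\le C\rho^{m-m_c}$. Since $k(2r)\le2^dk(r)$, the bound on $M(\rho)$ follows. If $u$ were positive everywhere, the first inequality would give $\liminf_{r\to\infty}r^du(r)>0$, and the mass would be infinite. So the support is compact. At its edge $h(u)$ vanishes with nonzero slope, so its radius and $M(\rho)$ are continuous in $\rho$.

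In case (iii), $P^2=4\pi s$, and $g(E)\ge E/\nu$ reads $sk_{ss}\le-akk_s/(4\pi\nu)$. Integration gives
\[
sk_s\le k\Big(1-\frac{ak}{8\pi\nu}\Big),
\]
so $M(\rho)\le8\pi\nu/a$. For any $\nu'<\nu$ and small $\rho$ we have $g(E)\le E/\nu'$. The reverse inequality then holds with $\nu'$ in place of $\nu$, and it forces $M(\rho)\ge8\pi\nu'/a$.
\end{proof}

We define the {\em limiting mass} by
\[
M_c=\sup_{0<\rho<\rho^*}M(\rho).
\]
By Lemma \ref{eq}, $M_c<\infty$ if and only if $m\ge m_c$. For relativistic heat diffusion in the plane, $M_c=8\pi\nu/a$.

\begin{theorem}\label{main2}
\leavevmode
\begin{itemize}
\item[(i)] If $M>M_c$, then $T<\infty$ for every datum.
\item[(ii)] If $M<M_c$, there is $\delta>0$ such that every datum of mass $M$ with $\|u_0\|_\infty\le\delta$ gives a global bounded solution. If $m>m_c$, this solution converges uniformly to $u_{\rho_M}$, where $\rho_M$ is the least $\rho$ with $M(\rho)=M$.
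\item[(iii)] Assume that $T<\infty$ and that
\begin{equation}\label{cf}
\text{either }\ m>m_c,\qquad\text{or }\ m=m_c\ \text{ and }\ M>M_c .
\end{equation}
Then $A(t)\uparrow M$ as $t\to\infty$. If moreover $m>0$ and $u_0$ has compact support, then $\mu(t)=M\delta_0$ for all sufficiently large $t$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas. The first shows that no mass escapes to infinity. The second shows that the solution climbs along the branch of equilibria.

\begin{lemma}\label{conf}
Assume \eqref{cf}. For each $M_2<M$ there is $s_2$ such that $k(t,s_2)\ge M_2$ for all $t\ge0$. If $m>0$ and $u_0$ has compact support, we can take $M_2=M$.
\end{lemma}

\begin{proof}
Fix $M_3\in(M_2,M)$, with $M_3>M_c$ if $m=m_c$. In the compactly supported case take $M_3=M$. By concavity, $\min\{\delta s,M_3\}\le k_0$ for small $\delta$. In view of Lemma \ref{comp}, it suffices to find stationary subsolutions of mass $M_3$ and arbitrarily small density, with compact support if $m>0$. The subsolution condition is $\phi(-h(u)_r)\le ak/P$. Put $\theta=M_3/M(\rho)$.

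If $m>m_c$, fix $\rho<\rho^*$ and take the density $\theta\sigma^du_\rho(\sigma r)$. The left--hand side of the condition is at most $C(\rho,\theta)\,\sigma^{dm+1}E_\rho(\sigma r)$, and the right--hand side equals $\theta\sigma^{d-1}E_\rho(\sigma r)$. Since $dm+1>d-1$, all small $\sigma$ work.

If $m=m_c$, take the density $\theta u_\rho$. Here $\theta\ge1$ and $m<1$, so $\phi(\theta^mg(E_\rho))\le\theta E_\rho$ by \eqref{conc}. Lemma \ref{eq}(i) shows that $\theta\rho\to0$ as $\rho\to0$.
\end{proof}

For $\lambda>1$, let $u^\lambda_\rho(r)=\lambda u_\rho(\lambda^{-m}r)$, with mass function $k^\lambda_\rho$. Its mass is $\lambda^{1+md}M(\rho)$, and
\begin{equation}\label{lam}
\phi\big(-h(u_\rho^\lambda)_r\big)=E_\rho(\lambda^{-m}r)=\lambda^{-1-m}\,\frac{ak^\lambda_\rho}P .
\end{equation}

\begin{lemma}\label{slide}
Assume \eqref{cf}. Let $\rho_1<\rho^*$ and $\lambda>1$ satisfy
\[
M_1:=\lambda^{1+md}\sup_{\rho\le\rho_1}M(\rho)<M .
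\]
Then $k(t,\cdot)\ge k^\lambda_{\rho_1}$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
Take $M_2\in(M_1,M)$ and $s_2$ from Lemma \ref{conf}. Choose $\eps\in(0,\rho_1)$ and $\sigma_1\in(1,\lambda]$ such that $\sigma_1(M_1+\eps s_2)\le M_2$. Viewing $u^\lambda_\rho$ as a function of $s$, define
\[
q_\rho(s)=\int_0^s\max\{u^\lambda_\rho,\eps\},\qquad 0\le s\le s_2,\quad \eps/\lambda\le\rho\le\rho_1 .
\]
These functions are $C^1$ and piecewise $C^2$ for $s>0$, and $\sigma_1q_\rho(s_2)\le M_2$.

Let $1\le\sigma\le\sigma_1$. Where $u_\rho^\lambda>\eps$, \eqref{conc} and \eqref{lam} give
\[
F(s,\sigma q_\rho,\sigma q_\rho',\sigma q_\rho'')\ge\sigma q_\rho'\,aq_\rho\big(\sigma-\sigma^m\lambda^{-1-m}\big)\ge\beta q_\rho,\qquad \beta=a\eps\Big(1-\frac1\lambda\Big).
\]
Where $u^\lambda_\rho<\eps$ the diffusion term vanishes, and the same lower bound holds. So $(1+\beta(t-t_0))q_\rho$ is a subsolution during a time $\tau=(\sigma_1-1)/\beta$. By Remark \ref{local}, on $[0,s_2]$,
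\[
k(t_0,\cdot)\ge q_\rho\quad\Longrightarrow\quad k(t_0+\tau,\cdot)\ge\sigma_1q_\rho .
\]

We have $q_\rho'\ge\eps$, and $\rho\mapsto q_\rho'$ is uniformly continuous in $L^\infty$. Hence there is $\delta>0$ such that $\sigma_1q_\rho\ge q_{\tilde\rho}$ whenever $|\tilde\rho-\rho|\le\delta$. To start the iteration, note that by concavity $k(t,s)\ge\eps s=q_{\eps/\lambda}(s)$ on $[0,s_2]$ for every $t$. After finitely many steps we obtain $k(t,\cdot)\ge q_{\rho_1}\ge k_{\rho_1}^\lambda$ on $[0,s_2]$ for all large $t$. For $s\ge s_2$ we have $k\ge M_2>M_1\ge k^\lambda_{\rho_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\leavevmode

\step{1}{Supercritical mass}
If $M>M_c$, then $m\ge m_c$ and \eqref{cf} holds. Choose $\lambda>1$ with $\lambda^{1+md}M_c<M$. By Lemma \ref{eq} there is $\rho_1<\rho^*$ with $\lambda^{1+m}\sup E_{\rho_1}>c$. By \eqref{lam}, $ak^\lambda_{\rho_1}(s_0)>cP(s_0)$ for some $s_0$. By Lemma \ref{slide}, the same inequality holds for $k(t,s_0)$ at a finite time. Lemma \ref{shell}(iii) then produces an atom, so $T<\infty$.

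\step{2}{Subcritical mass}
If $m\le m_c$, choose $\rho<\rho^*$ with $M(\rho)>M$. If $m>m_c$, choose $\rho=\rho_M$, which exists by Lemma \ref{eq}(ii). In both cases $k_\rho(s_1)=M$ for some finite $s_1$. If $\|u_0\|_\infty\le M/s_1$, then $k_0\le k_\rho$ by concavity. Lemma \ref{comp} gives $k\le k_\rho$, so $\|u(t)\|_\infty\le\rho$ for all $t$.

For $m>m_c$, Lemma \ref{slide} applies to every $\rho_1<\rho_M$ and every $\lambda$ close enough to $1$. Letting $\lambda\downarrow1$ and $\rho_1\uparrow\rho_M$, we get $k(t,s)\to k_{\rho_M}(s)$. By concavity, $u(t)\to u_{\rho_M}$ for $r>0$. The convergence is uniform, because the densities are monotone and bounded by $\rho_M$, and the limit is continuous.

\step{3}{The atom absorbs the mass}
By Theorem \ref{main1}, $A(t)\ge M^*>0$ for $t\ge T$. Take $M_2<M$ and $s_2$ as in Lemma \ref{conf}. Choose $s_0<s_2$ with $cP(s_0)\le aM^*/2$, and put $\tau=2s_0/(aM^*)$. Lemma \ref{shell}(iii) and concavity give, for $t\ge T$,
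\[
A(t+\tau)\ge k(t,s_0)\ge A(t)+\frac{s_0}{s_2}\big(M_2-A(t)\big).
\]
Hence $A(\infty)\ge M_2$ for every $M_2<M$.

\step{4}{Absorption ends in finite time}
Let $m>0$ and let $u_0$ have compact support, so that $k(t,s_2)=M$ for all $t$. Fix $s_0<\min\{1,s_2/2\}$ with $2s_0<\ell_M$, and put $\beta=1+1/m$. Consider
\[
q=M-\eps\,(\ell(t)-s)_+^\beta,\qquad \ell(t)=s_2+1-\frac{aM}2(t-t_0),
\]
for $s_0\le s\le s_2+1$, until $\ell=2s_0$. For $s<\ell$ we have $q_t=\frac{aM}2q_s$ and $q_s^{m-1}q_{ss}=-(\eps\beta)^m/m$. Thus
\[
F(s,q,q_s,q_{ss})\ge q_s\Big[aq-\frac\nu mP^2(\eps\beta)^m\Big]\ge q_t
\]
if $\eps$ is small. By Step 3 we can then choose $t_0$ with $A(t_0)\ge M-\eps s_0^\beta$. This gives $q\le k$ on the parabolic boundary.

At a positive maximum of $e^{-\Lambda t}(q-k)$ we have $k<M$. By concavity $k$ has positive slope there, and so has $q$. The maximum therefore lies in $s<\ell(t)$, where $q$ is smooth, and the argument of Remark \ref{local} applies. We obtain $k(t,2s_0)=M$ when $\ell=2s_0$. Lemma \ref{shell}(iii), with $\eta=M$, completes the proof.
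\end{proof}

\begin{remark}
For the prototype \eqref{proto} and $m\ge m_c$, rescaling \eqref{ode} gives
\[
M_c=\mathfrak m(d,m)\Big(\frac ca\Big)^d\Big(\frac{a\nu}{c^2}\Big)^{\frac{d-1}{m+1}},
\]
where $\mathfrak m(d,m)$ is a positive number. For $m>m_c$ this tends to infinity with $c$, in agreement with global existence for \eqref{KS}. For $m=m_c$ it does not depend on $c$.
\end{remark}

\begin{remark}
Monotonicity of the datum is not needed for Theorem \ref{main2}(i). Consider a radial classical solution with conserved mass $M>M_c$, whose datum is positive at the origin. Its initial mass function lies above $\min\{\delta s,M'\}$ for some $\delta>0$ and $M'>M_c$. The solution with the latter datum develops an atom. By Lemma \ref{comp}, the former cannot stay bounded on every finite time interval.
\end{remark}

\section*{Appendix: Construction of solutions and jump conditions}

\step{1}{Approximation}
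Let $J_\eps$ be a radial nonincreasing mollifier supported in $B_\eps$. Consider
\[
\partial_tu=\dv\big(u\Phi((u+\eps)^{m-1}\nabla u)+\eps\nabla u-au\nabla S\big),\qquad -\Delta S=J_\eps*u,
\]
with datum $J_\eps*u_0$. Freeze $f=J_\eps*\bar u$ as the source of $S$, where $\bar u\ge0$ is radial, nonincreasing and of mass $M$. The drift and its spatial derivatives are then bounded in terms of $\eps$ and $M$. The equation is uniformly parabolic for bounded $u$, and the maximum principle bounds $u$ by an exponential in time. Classical theory \cite[Chapter V]{LSU} gives a global radial solution of mass $M$.

The derivative $u_r$ vanishes at $r=0$ and solves a linear parabolic equation with source $auf_r\le0$. Hence $u_r\le0$. Schauder's fixed point theorem in this convex class of functions $\bar u$ gives a global classical solution $u_\eps$, which is radial and nonincreasing.

\step{2}{Passage to the limit}
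The mass function $k_\eps$ of $u_\eps$ is concave in $s$ and satisfies
\[
k_t=k_s\Big[P\phi\big(P(k_s+\eps)^{m-1}k_{ss}\big)+a\hat k\Big]+\eps P^2k_{ss},
\]
where $\hat k$ is the mass function of $J_\eps*u_\eps$. We have $0\le k_s\le M/s$. The equation bounds $\frac d{dt}\int k_\eps\chi\,ds$, uniformly in $\eps$, for each $\chi\in C_c^\infty(0,\infty)$. So a subsequence converges locally uniformly on $[0,\infty)\times(0,\infty)$ to a function $k$ with $k(0,\cdot)=k_0$.

The value of $\hat k$ at radius $r$ lies between the values of $k_\eps$ at radii $r\pm\eps$, so $\hat k$ has the same limit. By stability of viscosity solutions \cite[Section 6]{CIL}, $k$ solves \eqref{k}. Finally, the drift points inwards and $|\Phi|\le c$. Testing with a radial cutoff, the mass outside $B_{2R}$ at time $t$ exceeds the initial mass outside $B_R$ by at most $CMt/R$, for $R\ge1$. Thus $k(t,\infty)=M$.

\step{3}{The distributional formulation}
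Let $k$ be any solution. Test functions touching $k$ have slope in $[0,M/s]$. Hence $|k_t|\le(M/s)(cP+aM)$ in the viscosity sense, and $k$ is locally Lipschitz.

We use the parabolic Alexandrov theorem \cite[Appendix 2]{Kr}: a function that is concave in $s$ and monotone in $t$ has, at almost every point, a Taylor expansion of first order in $t$ and second order in $s$, with remainder $o(|\Delta t|+|\Delta s|^2)$. It applies locally to $k$ after adding a linear function of $t$. So \eqref{k} holds almost everywhere, where $k_{ss}$ is the density of the absolutely continuous part of $\partial_su$.

For $t<T$ and a radial test function $\chi$ we have $\int u\chi\,dx=-\int k\chi_s\,ds$. Therefore
\[
\frac d{dt}\int u\chi\,dx=-\int u\big[\Phi(u^{m-1}\nabla u)-a\nabla S\big]\cdot\nabla\chi\,dx .
\]
General test functions reduce to radial ones by averaging over spheres. As is usual for flux--saturated equations, $\nabla u$ denotes the absolutely continuous part of the gradient, and the flux is zero where $u=0$.

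\step{4}{Jump conditions}
Suppose that $k$ is $C^1$ on each side of a $C^1$ curve $s=\ell(t)$, up to the curve, with one--sided densities $u^->u^+$. Put $j=\frac d{dt}k(t,\ell(t))$. For $u^+<p<u^-$, we can touch $k$ from above on the curve with slope $p$ and arbitrarily negative second derivative. Hence
\[
j-p\ell'\le p\,(ak-cP).
\]
The opposite inequality holds for $p=u^\pm$, by \eqref{ae}. Both sides are affine in $p$, so $j=0$ and $\ell'=cP-ak$. Thus no mass crosses the jump, and its radius moves with velocity $c+aS_r$. This is the saturated Rankine--Hugoniot law for \eqref{s}.

\begin{thebibliography}{99}

\bibitem{ACM} F. Andreu, V. Caselles, J.M. Maz\'on, \textit{The Cauchy problem for a strongly degenerate quasilinear equation}, J. Eur. Math. Soc. {\bf 7} (2005), 361--393.

\bibitem{ACS} M. Arias, J. Campos, J. Soler, \textit{Cross-diffusion and traveling waves in porous-media flux-saturated Keller--Segel models}, arXiv:1810.07606 (2018).

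\bibitem{BCN} G. Bellettini, V. Caselles, M. Novaga, \textit{The total variation flow in $\R^N$}, J. Differential Equations {\bf 184} (2002), 475--525.

\bibitem{BBNS} N. Bellomo, A. Bellouquid, J. Nieto, J. Soler, \textit{Multiscale biological tissue models and flux-limited chemotaxis for multicellular growing systems}, Math. Models Methods Appl. Sci. {\bf 20} (2010), 1179--1207.

\bibitem{BW} N. Bellomo, M. Winkler, \textit{Finite-time blow-up in a degenerate chemotaxis system with flux limitation}, Trans. Amer. Math. Soc. Ser. B {\bf 4} (2017), 31--67.

\bibitem{BLL} A.L. Bertozzi, T. Laurent, F. L\'eger, \textit{Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions}, Math. Models Methods Appl. Sci. {\bf 22} (2012), 1140005.

\bibitem{BCL} A. Blanchet, J.A. Carrillo, Ph. Lauren\c{c}ot, \textit{Critical mass for a Patlak--Keller--Segel model with degenerate diffusion in higher dimensions}, Calc. Var. Partial Differential Equations {\bf 35} (2009), 133--168.

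\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, \textit{Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions}, Electron. J. Differential Equations (2006), No. 44.

\bibitem{BC} F. Buseghin, C. Collot, \textit{Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller--Segel system}, arXiv:2606.20870 (2026).

\bibitem{CC} V. Calvez, J.A. Carrillo, \textit{Volume effects in the Keller--Segel model: energy estimates preventing blow-up}, J. Math. Pures Appl. {\bf 86} (2006), 155--175.

\bibitem{Survey} J. Calvo, J. Campos, V. Caselles, O. S\'anchez, J. Soler, \textit{Flux-saturated porous media equations and applications}, EMS Surv. Math. Sci. {\bf 2} (2015), 131--218.

\bibitem{CGV} J.A. Carrillo, D. G\'omez-Castro, J.L. V\'azquez, \textit{A fast regularisation of a Newtonian vortex equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 39} (2022), 705--747.

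\bibitem{CMY} Y. Chiyoda, M. Mizukami, T. Yokota, \textit{Finite-time blow-up in a quasilinear degenerate chemotaxis system with flux limitation}, Acta Appl. Math. {\bf 167} (2020), 231--259.

\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, \textit{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

\bibitem{Fl} G. Fl\"uchter, \textit{Formation and behavior of Dirac singularities in the parabolic-elliptic Keller--Segel system in dimensions $n\ge3$}, arXiv:2605.00110 (2026).

\bibitem{HV} M.A. Herrero, J.J.L. Vel\'azquez, \textit{Singularity patterns in a chemotaxis model}, Math. Ann. {\bf 306} (1996), 583--623.

\bibitem{JL} W. J\"ager, S. Luckhaus, \textit{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. {\bf 329} (1992), 819--824.

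\bibitem{KY} I. Kim, Y. Yao, \textit{The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle}, SIAM J. Math. Anal. {\bf 44} (2012), 568--602.

\bibitem{Kr} N.V. Krylov, \textit{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.

\bibitem{LSU} O.A. Ladyzhenskaja, V.A. Solonnikov, N.N. Ural'ceva, \textit{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Ro} P. Rosenau, \textit{Tempered diffusion: a transport process with propagating fronts and inertial delay}, Phys. Rev. A {\bf 46} (1992), 7371--7374.

\bibitem{SW} Ph. Souplet, M. Winkler, \textit{Blow-up profiles for the parabolic-elliptic Keller--Segel system in dimensions $n\ge3$}, Comm. Math. Phys. {\bf 367} (2019), 665--681.

\bibitem{Su} Y. Sugiyama, \textit{Global existence in sub-critical cases and finite time blow-up in super-critical cases to degenerate Keller--Segel systems}, Differential Integral Equations {\bf 19} (2006), 841--876.

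\end{thebibliography}
\end{document}
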